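\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CeP}{\mathrm{C}_{=}\mathrm{P}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ngt}{neg}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{An Exact Form of the Monster Reciprocity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monster reciprocity theorem of Stanley and Xin deduces reciprocity
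for a linear Diophantine system from reciprocity for certain linear
combinations of its equations. Its converse is false. We determine all
families of linear combinations for which such a theorem holds, and,
allowing congruence conditions, we construct one for which the converse
holds too. We also remove Xin's restriction on the ordering, show that
his hypothesis implies the Cohen--Macaulay property, and prove that
deciding reciprocity is $\CeP$-complete.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integral $r\times n$ matrix $A=(a_{s,i})$ of rank $r\ge1$, with
columns $C_1,\dots,C_n$. For $\bb\in\ZZ^r$, the linear Diophantine system
\begin{equation}\label{e-sys}
A\alpha=\bb
\end{equation}
gives rise to two rational functions,
\[
E(\xx;\bb)=\sum_{\alpha\ge0,\ A\alpha=\bb}\xx^\alpha,\qquad
\bar E(\xx;\bb)=\sum_{\alpha>0,\ A\alpha=-\bb}\xx^\alpha ,
\]
where $\alpha\in\ZZ^n$ and inequalities are read coordinatewise. The
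system has the \emph{R-property} if
$E(\xx;\bb)=(-1)^{n-r}\bar E(\xx^{-1};\bb)$. Call $A$
\emph{nondegenerate} if $A\alpha=0$ has a solution $\alpha>0$. Stanley
\cite{St73} proved the R-property for nondegenerate $A$ and $\bb=0$.

For general $\bb$, Stanley's monster reciprocity theorem
\cite[Theorem~10.2]{St74} gives a sufficient condition in terms of single
equations, for which the R-property is easy to describe. Xin
\cite[Theorem~4.2]{Xin} generalized it to series expansions defined by a
total ordering of the monomials, subject to a condition on the ordering.
In both versions, Gaussian elimination produces a list of row vectors
$u$, and \eqref{e-sys} has the R-property provided that each equation
$uA\alpha=u\bb$ has it. The converse already fails for two equations in
three unknowns \cite[Section~5]{Xin}. We show that another list gives an
equivalence.

\begin{thm}\label{t-intro}
Let $A$ be nondegenerate. From $A$ alone one can construct finitely many
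pairs $(u,m)$, with $u\in\ZZ^r\setminus\{0\}$ and $m$ a positive integer,
such that the following holds for every $\bb\in A\ZZ^n$. The system
\eqref{e-sys} has the R-property if and only if, for each pair, the single
equation
\[
uA\alpha=u\bb,\qquad\text{restricted to }A\alpha\equiv\bb\pmod m,
\]
has the R-property. For fixed $r$ there are $O(n^{r-1})$ pairs. If every
$r$ columns of $A$ are independent, or if $A$ is unimodular, then every
$m$ equals $1$.
\end{thm}

The R-property in the presence of congruences is defined in
\eqref{e-R}. For $\bb\notin A\ZZ^n$ both generating functions vanish.

The full result, Theorem~\ref{t-main}, also treats degenerate matrices,
and it characterizes \emph{all} lists that yield a sufficient condition.
Xin's list turns out to be one of them for every ordering. Moreover, for
nondegenerate $A$ his hypothesis has a stronger consequence than the
R-property: the module of solutions is Cohen--Macaulay, and its canonical
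module is the one enumerated by $\bar E$ (Theorem~\ref{t-CM}). We give a
system that has the R-property but violates his hypothesis however its
equations are recombined. We also show that the congruences in
Theorem~\ref{t-intro} cannot be omitted, and that deciding the R-property
is $\CeP$-complete.

The closest earlier work is Stanley's computation of local cohomology
\cite{St82}. It expresses the error in the reciprocity formula as a sum
over all integral solutions of \eqref{e-sys}, weighted by Euler
characteristics, and so gives an exact criterion in terms of the whole
system. Van den Bergh \cite{VdB} studied the same modules by means of
one-parameter subgroups, which are our vectors $u$.
Theorem~\ref{t-error} and Corollary~\ref{c-crit} are Stanley's formula and
criterion seen from this side; we give a short direct proof but do not
claim them as new. Perling \cite{Pe} obtains vanishing theorems on toric
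varieties by lifting conditions from single circuits, which is close in
spirit to Corollary~\ref{c-elim}. To our knowledge,
Theorems~\ref{t-main}, \ref{t-CM} and \ref{t-hard} are new.

Section~2 restates the R-property in terms of negative supports, and
Section~3 computes the error term. The exact monster theorem is proved in
Section~4. Section~5 deals with Xin's list and the Cohen--Macaulay
property. Section~6 contains the examples and the complexity result.

\section{Reciprocity in Terms of Negative Supports}

Write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. The \emph{negative
support} of a real vector $v$ is $\ngt(v)=\{i:v_i<0\}$.

We first recall the setting of \cite{Xin}. Let
$\Lambda=(\lambda_1,\dots,\lambda_r)$, let $\rho$ be any total ordering of
the monomials in $\Lambda$ and $\xx$ that is compatible with
multiplication, and let $\bar\rho$ be its reverse. For a monomial $y$, the
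$\rho$-expansion of $1/(1-y)$ is $\sum_{k\ge0}y^k$ if $y\succ1$, and
$-\sum_{k<0}y^k$ if $y\prec1$. Let $\CT^\rho$ denote the constant term in
$\Lambda$ of the $\rho$-expansion. The function
\[
T=\frac{\Lambda^{-\bb}}{\prod_{i=1}^n(1-\Lambda^{C_i}x_i)}
\]
has the \emph{R-property with respect to $\rho$} if
$\CT^\rho T=(-1)^r\CT^{\bar\rho}T$ as rational functions.

If $\Lambda^{C_i}x_i\prec1$, replace $(C_i,x_i,\bb)$ by
$(-C_i,x_i^{-1},\bb+C_i)$. This changes $T$ only by a signed monomial in
$\xx$, and it acts on solutions by $\alpha_i\mapsto-1-\alpha_i$. We call
this \emph{normalization}, and we assume from now on that
$\Lambda^{C_i}x_i\succ1$ for all $i$.

Let $L$ be the set of solutions of \eqref{e-sys} in $\ZZ^n$, and put
\[
E_S=\sum_{\beta\in L,\ \ngt(\beta)=S}\xx^\beta\qquad(S\subseteq[n]).
\]
Then $\CT^\rho T=E_\emptyset=E(\xx;\bb)$ and
$(-1)^n\CT^{\bar\rho}T=E_{[n]}=\bar E(\xx^{-1};\bb)$. So both versions of
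the R-property say that
\begin{equation}\label{e-R}
E_\emptyset=(-1)^{n-r}E_{[n]}\quad\text{as rational functions.}
\end{equation}
In this section and the next, the system may also include finitely many
linear congruences. They restrict $L$, they are not counted in $r$, and
\eqref{e-R} is then the definition of the R-property. In all cases $L$ is
empty or a coset of the lattice $L_0$ of homogeneous solutions, which has
rank $n-r$.

A formal series $f$ \emph{represents} $p/q$ if $qf=p$, where $p$ and
$q\ne0$ are Laurent polynomials. The function represented is unique and
depends linearly on $f$. Let $\Gamma$ consist of the first nonzero point
of $L_0$ on each extreme ray of the cone
$\mathcal C=\{\alpha\in\RR^n:\alpha\ge0,\ A\alpha=0\}$, and let
$D=\prod_{\gamma\in\Gamma}(1-\xx^\gamma)$.

\begin{lem}\label{l-den}
The series $DE_{[n]}$ is a Laurent polynomial. If $S=\ngt(uA)$ for some
row vector $u\in\RR^r$, then $DE_S$ is a Laurent polynomial and $E_S$ lies
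in the integral domain $\CC[[\xx]][x_1^{-1},\dots,x_n^{-1}]$.
\end{lem}

\begin{proof}
We use a standard fact: the series of the points of a lattice coset in a
pointed rational polyhedron becomes a Laurent polynomial on multiplication
by $\prod(1-\xx^\gamma)$, where $\gamma$ runs over lattice generators of
the extreme rays of the recession cone. For $E_{[n]}$ this cone is
$-\mathcal C$.

Let $S=\ngt(uA)$, and let $\beta$ be a real solution with
$\ngt(\beta)=S$. Every term of $u\bb=\sum_i(uC_i)\beta_i$ is nonnegative,
so the $\beta_i$ with $i\in S$ are bounded. Hence the exponents in $E_S$
are bounded below, and if $E_S\neq0$ the recession cone is the face of
$\mathcal C$ on which the coordinates in $S$ vanish.
\end{proof}

Let $\chi$ be the Euler characteristic with compact supports. It is
additive, and it equals $(-1)^d$ on a relatively open polyhedron of
dimension $d$.

\begin{dfn}
For $S\subseteq[n]$, let
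\begin{align*}
Q_S&=\{u\in\RR^r\setminus\{0\}:\ngt(uA)=S\},\qquad c(S)=\chi(Q_S),\\
K_S&=\{u\in\RR^r:uC_i\le0\text{ for }i\in S,\ \
uC_i\ge0\text{ for }i\notin S\}.
\end{align*}
We call $S$ \emph{essential} if $c(S)\ne0$.
\end{dfn}

Thus $c(S)=\sum(-1)^{\dim\Phi}$, summed over the relatively open faces
$\Phi\subseteq Q_S$ of the arrangement defined by the forms $uC_i$. In
particular, for fixed $r$ there are $O(n^{r-1})$ essential sets. The cone
$K_S$ is pointed because $A$ has rank $r$, and it is nonzero if $S$ is
essential. If $\beta\in\ZZ^n$ and $\ngt(\beta)=S$, then
\begin{equation}\label{e-K}
u\in K_S\iff(uC_i)(\beta_i+\tfrac12)\ge0\text{ for all }i.
\end{equation}

\section{The Error Term}

\begin{thm}\label{t-error}
As rational functions,
\[
(-1)^{n-r}E_{[n]}-E_\emptyset=\sum_{S\text{ essential}}(-1)^{|S|}c(S)E_S .
\]
\end{thm}

\begin{proof}
We argue as in the familiar proofs of Brion's formula, by
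inclusion--exclusion modulo series that represent $0$. For $J\subseteq[n]$
let $\Omega_J=\{u\in\RR^r:uC_i\ge0\text{ for }i\in J\}$. The indicator
function of $\{u\in\RR^r:\ngt(uA)=S\}$ is
\[
\sum_{J\supseteq[n]\setminus S}(-1)^{|J|-n+|S|}\,1_{\Omega_J}.
\]
Apply $\chi$, multiply by $(-1)^{|S|}E_S$, and sum over $S$. The point
$u=0$ contributes $E_\emptyset$, so as formal series
\[
E_\emptyset+\sum_S(-1)^{|S|}c(S)E_S=\sum_J(-1)^{n-|J|}\chi(\Omega_J)G_J,
\]
where $G_J$ is the sum of $\xx^\beta$ over the $\beta\in L$ with
$\beta_i<0$ for all $i\notin J$.

The term $J=\emptyset$ is $(-1)^{n-r}E_{[n]}$. Let $J\ne\emptyset$. If the
columns indexed by $J$ are independent, then
$\Omega_J\cong[0,\infty)^{|J|}\times\RR^{r-|J|}$ and $\chi(\Omega_J)=0$.
Otherwise some nonzero $\gamma\in L_0$ is supported in $J$. Then
$(1-\xx^\gamma)G_J=0$, so $G_J$ represents $0$.
\end{proof}

\begin{cor}\label{c-crit}
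The following are equivalent.
\begin{enumerate}
\item The system has the R-property.
\item There is no $\beta\in L$ such that $\ngt(\beta)$ is essential.
\item There is no $\beta\in L$ such that $[n]\setminus\ngt(\beta)$ is
essential.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{l-den}, the right side of Theorem~\ref{t-error} lies in an
integral domain containing the Laurent polynomials. So it represents $0$
only if it is the zero series. The $E_S$ have disjoint supports, and hence
(1) is equivalent to (2). The set $L'=\{-\one-\beta:\beta\in L\}$ is the
solution set of a system with the same matrix, and \eqref{e-R} holds for
$L'$ if and only if it holds for $L$. Condition (2) for $L'$ is condition
(3) for $L$.
\end{proof}

A \emph{witness} for a single equation $a_1\alpha_1+\dots+a_n\alpha_n=b$,
possibly with congruences, is an integral solution $\beta$ such that the
numbers $a_i(\beta_i+\frac12)$ are all nonnegative or all nonpositive.
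Normalization does not change these numbers. Without congruences, the next
statement is \cite[Proposition~10.3]{St74}.

\begin{cor}\label{c-one}
A single equation with $(a_1,\dots,a_n)\neq0$ has the R-property if and
only if it has no witness.
\end{cor}

\begin{proof}
The essential sets are $\{i:a_i<0\}$ and $\{i:a_i>0\}$. A solution with
either negative support is a witness. Conversely, the coordinates of a
witness with $a_i=0$ can be made nonnegative by adding multiples of the
moduli, after which its negative support is essential.
\end{proof}

The error term in \cite[Theorem~3.8]{Xin} depends on an order of
elimination, and Xin suggests that a better formula may exist.
Theorem~\ref{t-error} gives one that treats the $\lambda$'s alike. For each
face $\Phi$ of the arrangement choose $u\in\Phi$, and let $\rho_\Phi$
compare monomials $\Lambda^a\xx^e$ first by $ua$ and then by $\rho$. The
face $\{0\}$ gives $\rho$ itself.

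\begin{cor}\label{c-elliott}
Let $F=p(\Lambda,\xx)/\prod_i(1-\Lambda^{C_i}y_i)$, where $p$ is a Laurent
polynomial and the $y_i$ are monomials in $\xx$. For every ordering $\rho$,
\[
\CT^{\bar\rho}F=\sum_\Phi(-1)^{r-\dim\Phi}\CT^{\rho_\Phi}F .
\]
\end{cor}

\begin{proof}
By normalization and linearity we may assume that
$\Lambda^{C_i}y_i\succ1$ and $p=\Lambda^{-\bb}$. For $F=T$ the formula is
Theorem~\ref{t-error}, since $\CT^{\rho_\Phi}T=(-1)^{|S|}E_S$ with
$S=\ngt(uA)$. Multiply it by $D$ and substitute $y_i$ for $x_i$. This takes
each constant term of $T$ to the corresponding one of $F$. It takes $D$ to
a nonzero Laurent polynomial, because
$y^\gamma=\prod_i(\Lambda^{C_i}y_i)^{\gamma_i}\succ1$ for
$\gamma\in\Gamma$.
\end{proof}

The same substitution carries the R-property from $T$ to its
specializations. So the sufficient conditions below also apply with
arbitrary monomials $y_i$ in place of the $x_i$.

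\section{The Exact Monster Reciprocity Theorem}

From now on the system \eqref{e-sys} itself carries no congruences.

\begin{dfn}
A \emph{test} is a pair $(u,m)$ with $u\in\ZZ^r\setminus\{0\}$ and $m$ a
positive integer. We write $u$ for $(u,1)$. The vector $\bb$ \emph{passes}
the test if the equation $uA\alpha=u\bb$, with the congruences
$A\alpha\equiv\bb\pmod m$, has the R-property. A set of tests is
\emph{sufficient} if \eqref{e-sys} has the R-property for every
$\bb\in A\ZZ^n$ that passes all of them.
\end{dfn}

Fix a positive integer $B$. We attach one test to each essential set $S$.
Let
\[
Z=\{i:uC_i=0\text{ for all }u\in K_S\},\qquad
V=\operatorname{span}_\RR\{C_i:i\in Z\}.
\]
The linear span of $K_S$ is $V^\perp$. By Farkas' lemma
\cite[Chapter~7]{Sch}, applied to each $i\in Z$ and followed by summation,
there is a $\delta\in\ZZ^n$ with
\begin{equation}\label{e-delta}
A\delta=0,\qquad\{i:\delta_i\ne0\}=Z,\qquad\ngt(\delta)=Z\cap S .
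\end{equation}
Choose a basis $v_0,\dots,v_k$ of $V^\perp$ consisting of integral vectors,
with $v_0$ in the relative interior of $K_S$. Put $h=\max_{i,j}|v_jC_i|$
and $N=4nBh^2+1$, and define
\begin{equation}\label{e-test}
u_S=\sum_{j=0}^kN^{k-j}v_j,\qquad
m_S=\Big[V\cap\ZZ^r:\sum_{i\in Z}\ZZ C_i\Big].
\end{equation}

\begin{thm}[Exact Monster Reciprocity Theorem]\label{t-main}
Let $A$ be any integral $r\times n$ matrix of rank $r$.
\begin{enumerate}
\item A set of tests is sufficient if and only if, for every essential
$S$, it contains a test $(u,m)$ with $u\in K_S\cup-K_S$.
\item Let $\bb=A\beta^0$, where $\beta^0\in\ZZ^n$ and
$|\beta^0_i+\frac12|\le B$ for all $i$. Then \eqref{e-sys} has the
R-property if and only if $\bb$ passes $(u_S,m_S)$ for every essential $S$.
\item If $A$ is nondegenerate and $B$ is the largest coordinate of
$\sum_{\gamma\in\Gamma}\gamma$, then the equivalence in {\rm(2)} holds for
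all $\bb\in A\ZZ^n$.
\end{enumerate}
\end{thm}

Through normalization, the theorem applies to $T$ with any ordering $\rho$.

Combining equations with rapidly growing multipliers, as in \eqref{e-test},
is the classical aggregation method of integer programming \cite{Br,PKL}.
The vectors in $\{0,-1\}^n$ used to prove (1) play a related role for line
bundles in \cite{ABKW}. The multipliers in an aggregation normally depend
on the right-hand side. We avoid this by the following lemma, an analogue
of the finiteness of Cohen--Macaulay divisor classes \cite{BG}.

\begin{lem}\label{l-bound}
Let $A$ be nondegenerate and $\bb\in A\ZZ^n$. If \eqref{e-sys} has the
R-property, then it has an integral solution $\beta^0$ with
$0\le\beta^0\le-\one+\sum_{\gamma\in\Gamma}\gamma$.
\end{lem}

\begin{proof}
Adding a large positive homogeneous solution to an element of $L$ shows
that $E_\emptyset\ne0$. So $DE_\emptyset=\pm DE_{[n]}$ is a nonzero Laurent
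polynomial. Let $\xx^{\beta^0}$ be one of its monomials. Then
$\beta^0\in L$. The left side gives the lower bound, and the right side
gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(1) Suppose that the tests meet every such $K_S\cup-K_S$ and that the
R-property fails. By Corollary~\ref{c-crit}, some $\beta\in L$ has an
essential negative support $S$. By \eqref{e-K}, $\beta$ is a witness for
every test with $u\in\pm K_S$. So $\bb$ fails one of the tests.

Conversely, suppose that $S$ is essential and that no test has
$u\in\pm K_S$. Let $\beta$ be $-1$ on $S$ and $0$ elsewhere, and let
$\bb=A\beta$. The R-property fails by Corollary~\ref{c-crit}. If one of the
tests $(u,m)$ had a witness $\beta'$, then
\begin{equation}\label{e-squeeze}
\begin{split}
\tfrac12\sum_i|uC_i|&\le\Big|\sum_i(uC_i)(\beta'_i+\tfrac12)\Big|\\
&=\Big|\sum_i(uC_i)(\beta_i+\tfrac12)\Big|\le\tfrac12\sum_i|uC_i| .
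\end{split}
\end{equation}
Equality in the last step means that $u\in\pm K_S$, which was excluded.
Thus $\bb$ passes all the tests, and they are not sufficient.

(2) Fix an essential $S$ and write $(u,m)=(u_S,m_S)$. For $i\in Z$ we have
$uC_i=0$. For $i\notin Z$ the integer $v_0C_i$ is nonzero, and
$|N^{-k}uC_i-v_0C_i|\le h/(N-1)\le\frac12$. So $uC_i$ has the sign of
$v_0C_i$, and
\begin{equation}\label{e-size}
\tfrac12\le N^{-k}|uC_i|\le\tfrac32h\qquad(i\notin Z).
\end{equation}
In particular $u\in K_S\setminus\{0\}$, so these tests are sufficient by
(1).

It remains to show that the R-property fails if $(u,m)$ has a witness
$\beta$. Put $z=\beta+\frac12\one$ and $z^0=\beta^0+\frac12\one$. There is
no cancellation in $uAz=\sum_i(uC_i)z_i$, so \eqref{e-size} gives
\[
\tfrac12\sum_{i\notin Z}|z_i|\le N^{-k}|uAz|=N^{-k}|uAz^0|\le\tfrac32nBh .
\]
Hence the integers
$d_j=v_j(A\beta-\bb)=\sum_{i\notin Z}(v_jC_i)(z_i-z^0_i)$ satisfy
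\[
|d_j|\le h(3nBh+nB)<N .
\]
Also $\sum_jN^{k-j}d_j=u(A\beta-\bb)=0$. Reducing modulo $N$ gives $d_k=0$,
and repeating the argument gives $d_j=0$ for all $j$. Thus
$A\beta-\bb\in V$. Together with the congruences, this yields
\[
A\beta-\bb\in V\cap m\ZZ^r=m(V\cap\ZZ^r)\subseteq\sum_{i\in Z}\ZZ C_i .
\]
So we can change the coordinates of $\beta$ in $Z$ to obtain some
$\beta'\in L$.

Since $\beta$ is a witness, either $\ngt(\beta')$ or its complement agrees
with $S$ outside $Z$. Add to $\beta'$ a large multiple of $\delta$ in the
first case and of $-\delta$ in the second. By \eqref{e-delta} we get an
element of $L$ with negative support $S$ or $[n]\setminus S$. The
R-property fails by Corollary~\ref{c-crit}.

(3) The tests are sufficient, as was shown above. If \eqref{e-sys} has the
R-property, then (2) applies to $\bb$ by Lemma~\ref{l-bound}, so $\bb$
passes them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-intro}]
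Only the last assertion remains. The columns indexed by $Z$ lie in a
hyperplane, and by \eqref{e-delta} they are dependent unless
$Z=\emptyset$. If every $r$ columns are independent, this forces
$Z=\emptyset$. If $A$ is unimodular, that is, if its maximal minors lie in
$\{0,\pm1\}$, then a basis of $V$ chosen among these columns extends to a
basis of $\ZZ^r$. In both cases $m_S=1$.
\end{proof}

Part (1) also supplies a list of at most $\binom{n-1}{r-1}$ equations that
is sufficient for all orderings at once. Any $r-1$ unknowns with
independent columns can be eliminated, leaving one equation that is unique
up to a scalar.

\begin{cor}\label{c-elim}
Fix $j\in[n]$. Suppose that every equation obtained in this way, from $r-1$
unknowns other than $\alpha_j$, has the R-property. Then $T$ has the
R-property with respect to every ordering.
\end{cor}

\begin{proof}
The hypothesis is unchanged by normalization. Let $S$ be essential and let
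$u$ span an extreme ray of $K_S$. The columns annihilated by $u$ have rank
$r-1$. If $j\notin Z$, choose the ray with $uC_j\ne0$. If $j\in Z$, then
$C_j$ is a combination of the other columns in $Z$ by \eqref{e-delta}.
Either way $u$ annihilates $r-1$ independent columns with indices other
than $j$, and Theorem~\ref{t-main}(1) applies.
\end{proof}

\section{Contribution Sequences and Cohen--Macaulay Modules}

Extend $\rho$ to the space $W=\QQ^{r+n}$ of rational exponent vectors, and
let $w_i\in W$ be the exponent vector of $\Lambda^{C_i}x_i$. The $w_i$ are
linearly independent. If $a_{1,k}\ne0$, \emph{pivoting at $k$} replaces
each $(C_i,w_i)$ with $i\ne k$ by
\[
(C_i',w_i')=(C_i,w_i)-\frac{a_{1,i}}{a_{1,k}}(C_k,w_k),
\]
and then deletes column $k$ and the first row of the matrix. The new matrix
has rank $r-1$, and the $w_i'$ are independent.

\begin{dfn}
The index $k$ \emph{contributes} if $a_{1,k}\ne0$ and $w_k/a_{1,k}>0$. The
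empty sequence is a \emph{contribution sequence}. So is
$(i_1,\dots,i_p)$ if $i_1$ contributes and $(i_2,\dots,i_p)$ is a
contribution sequence after pivoting at $i_1$. For a contribution sequence
$I$ of length $p<r$, let $u_I$ be the unique vector
$(*,\dots,*,1,0,\dots,0)$, with $1$ in position $p+1$, such that
$u_IC_i=0$ for all $i$ in $I$.
\end{dfn}

The inequality $w_k/a_{1,k}>0$ is the one that selects the poles in the
proof of \cite[Theorem~4.2]{Xin}. The condition on $\rho$ assumed there
serves to rewrite it as in \cite[Definition~4.1]{Xin}. The equations tested
in that theorem are the $u_IA\alpha=u_I\bb$, and we regard $u_I$ as a test
after clearing denominators. Normalization changes neither the contribution
sequences nor the $u_I$.

Let $\Bbbk$ be a field, let $A$ be nondegenerate, and let
$\bb\in A\ZZ^n$. Denote by $\mathcal R$, $M$ and $\bar M$ the $\Bbbk$-spans
of the monomials in $E(\xx;0)$, $E(\xx;\bb)$ and $\bar E(\xx;\bb)$. Then
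$\mathcal R$ is a normal semigroup ring of dimension $n-r$, with maximal
graded ideal $\mathfrak m$, and $M$ and $\bar M$ are finitely generated
$\mathcal R$-modules of rank one. The canonical module $\omega_M$ is the
graded dual of $H^{n-r}_{\mathfrak m}(M)$. We say that \eqref{e-sys} has the
\emph{strong R-property} over $\Bbbk$ if $M$ is Cohen--Macaulay and
$\omega_M\cong\bar M$ as $\ZZ^n$-graded modules.

\begin{thm}\label{t-CM}
Let $\rho$ be any ordering. Suppose that $\bb$ passes $u_I$ for every
contribution sequence $I$ of length less than $r$. Then $T$ has the
R-property with respect to $\rho$. If the normalized matrix $A$ is
nondegenerate and $\bb\in A\ZZ^n$, then \eqref{e-sys} has the strong
R-property over every field.
\end{thm}

Call a locally compact space $X$ \emph{null} if its cohomology with compact
supports $H^*_c(X;\Bbbk)$ vanishes in all degrees. Every space
$X\times(0,1]$ is null. If $X'$ is closed in $X$ and two of $X$, $X'$,
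$X\setminus X'$ are null, then so is the third, by the long exact sequence.

\begin{lem}\label{l-null}
If $K_S$ contains none of the vectors $\pm u_I$, then $Q_S$ is null.
\end{lem}

\begin{proof}
Order $\RR\times W$ lexicographically, with the real coordinate first. For
signs $\sigma_i\in\{\pm1\}$ put
\begin{align*}
Q&=\{u\in\RR^r\setminus\{0\}:\sigma_i(uC_i,w_i)>0\text{ for all }i\},\\
K&=\{u\in\RR^r:\sigma_iuC_i\ge0\text{ for all }i\}\supseteq Q.
\end{align*}
If all $w_i>0$ and $\sigma_i=-1$ exactly on $S$, these are $Q_S$ and $K_S$.
We prove that $Q$ is null whenever $K$ contains no $\pm u_I$, for every
rational matrix with $r$ independent rows and all independent $w_i\in W$.
We use induction on $r$. For $r=0$ the set $Q$ is empty.

Let $r\ge1$ and write $u=(t,v)\in\RR\times\RR^{r-1}$. For $a_{1,i}\ne0$
define
\[
\theta_i(v)=(t_i(v),\eta_i)=-\frac1{a_{1,i}}\big((0,v)C_i,\,w_i\big).
\]
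The $\eta_i$ are distinct and nonzero, and $i$ contributes exactly when
$\eta_i<0$. Let $J_\pm=\{i:\pm\sigma_ia_{1,i}>0\}$. The $i$th inequality of
$Q$ reads $(t,0)>\theta_i(v)$ for $i\in J_+$, and $(t,0)<\theta_i(v)$ for
$i\in J_-$. Since $\pm u_\emptyset=(\pm1,0)\notin K$, both $J_+$ and $J_-$
are nonempty, and $v\ne0$ on $Q$.

Let $Y$ be the set of $v\ne0$ that satisfy the inequalities of $Q$ with
$a_{1,i}=0$, together with
\[
\max_{i\in J_+}\theta_i(v)<\min_{i\in J_-}\theta_i(v).
\]
Apart from $v\neq0$, these are finitely many strict or weak linear
inequalities, so $Y$ is locally closed. For $k\in J_+$ let $Y_k$ be the
part of $Y$ where $\theta_k$ is this maximum. For $k\in J_-$ let $Y_k$ be
the part where $\theta_k$ is this minimum. After pivoting at $k$ we have
\[
(vC_i',w_i')=a_{1,i}\big(\theta_k(v)-\theta_i(v)\big)
\qquad(i\neq k,\ a_{1,i}\ne0),
\]
and the inequalities with $a_{1,i}=0$ are unchanged. So $Y_k$ is the set
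$Q$ of the pivoted data. The isomorphism $v\mapsto(t_k(v),v)$ from
$\RR^{r-1}$ to $C_k^\perp$ takes the pivoted cone into $K$. If $k$
contributes, it takes each pivoted $u_I$ to $u_{(k,I)}$. By induction,
$Y_k$ is therefore null whenever $\eta_k<0$.

Put $f=\max_{i\in J_+}t_i$ and $g=\min_{i\in J_-}t_i$. These are continuous,
and $f\le g$ on $Y$. For $\eta\in W$, the union of the $Y_k$ with
$k\in J_+$ and $\eta_k\ge\eta$ is the subset of $Y$ where $t_k=f$ for one
of these $k$. Hence it is closed in $Y$. Likewise, the union of the $Y_k$
with $k\in J_-$ and $\eta_k\le\eta$ is closed in $Y$. Define
\[
Y^{\pm}=\bigcup_{k\in J_\pm,\ \eta_k<0}Y_k .
\]
Then $Y^+$ is open in $Y$ and $Y^-$ is closed in $Y$. Each has a finite
filtration by closed subsets with null differences $Y_k$, so both are null.

Now consider the locally closed set
\[
X=\{(t,v):v\in Y,\ f(v)\le t\le g(v),\ \text{and }t\ne f(v)
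\text{ if }v\notin Y^+\}.
\]
Its closed subset $t=f(v)$ is homeomorphic to $Y^+$. The complement of that
subset is homeomorphic to $\{v\in Y:f(v)<g(v)\}\times(0,1]$. Hence $X$ is
null.

By the definition of the lexicographic order, $Q=X\setminus X'$, where
$X'=\{(g(v),v):v\in Y^-\}$. We claim that $X'\subseteq X$. Only the case
$f(v)=g(v)$ needs checking. Then $v\in Y_i\cap Y_j$ with $i\in J_+$,
$j\in J_-$ and $\eta_j<0$, and $\theta_i(v)<\theta_j(v)$ gives
$\eta_i<\eta_j<0$. So $v\in Y^+$, as required. Thus $X'$ is a closed subset
of $X$ homeomorphic to $Y^-$, and $Q$ is null.
\end{proof}

The next statement recasts the local cohomology computations of
\cite{St82,VdB} in the form that we need.

\begin{prop}\label{p-lc}
Let $A$ be nondegenerate and $\bb\in A\ZZ^n$. Then \eqref{e-sys} has the
strong R-property if and only if $Q_{[n]\setminus\ngt(\beta)}$ is null for
every $\beta\in L$.
\end{prop}

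\begin{proof}
Let $U_J=\{u\in\RR^r:uC_i>0\text{ for }i\in J\}$, and let $\Delta$ be the
simplicial complex of all $J$ with $U_J\ne\emptyset$. By Gordan's theorem,
$J\notin\Delta$ if and only if $J$ contains the support of a nonzero
$\gamma\in\NN^n$ with $A\gamma=0$. So the Stanley--Reisner ideal $I_\Delta$
is the radical of $\mathfrak m\Bbbk[\xx]$. Consequently
$H^i_{\mathfrak m}(M)$ is the part of $H^i_{I_\Delta}(\Bbbk[\xx])$ with
degrees in $L$.

Let $\beta\in L$ and $P=[n]\setminus\ngt(\beta)$. The formula of Terai and
Musta\c{t}\u{a} (\cite{Mu}, \cite[Chapter~13]{MS}) states that
\[
\dim H^i_{I_\Delta}(\Bbbk[\xx])_\beta=
\begin{cases}
\dim\tilde H_{n-|P|-i-1}(\lk_\Delta P;\Bbbk)&\text{if }P\in\Delta,\\
0&\text{otherwise.}
\end{cases}
\]
For $P\in\Delta$, the nerve theorem shows that $\lk_\Delta P$ is homotopy
equivalent to $U'=\bigcup_{j\notin P}U_{P\cup\{j\}}$.

Suppose $P=\emptyset$. Nondegeneracy gives $Q_P=\emptyset$ and
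$U'=\RR^r\setminus\{0\}$. So the local cohomology in degree $\beta$ is
$\Bbbk$ for $i=n-r$ and zero for all other $i$.

Suppose $P\ne\emptyset$. Then $-Q_P=U_P\setminus U'$. This set is null if
and only if $H^*_c(U')\to H^*_c(U_P)$ is an isomorphism. By Poincar\'e
duality, this means that the inclusion $U'\subseteq U_P$ is an isomorphism
on homology. Since $U_P$ is convex, that happens exactly when
$U_P=\emptyset$ or $U'$ has the homology of a point. So $Q_P$ is null if and
only if all local cohomology vanishes in degree $\beta$.

The stated condition therefore holds if and only if $M$ is Cohen--Macaulay
and $\omega_M$ has the same $\ZZ^n$-graded Hilbert function as $\bar M$. By
local duality \cite[Chapter~3]{BH},
$\omega_M\cong\operatorname{Hom}_{\mathcal R}(M,\omega_{\mathcal R})$ is
torsion-free of rank one. Inverting the monomials of $\mathcal R$ embeds it
in $\Bbbk[\xx,\xx^{-1}]$ with degrees preserved. So it is determined by its
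Hilbert function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-CM}]
Let $\beta\in L$ and $P=[n]\setminus\ngt(\beta)$. As $\beta$ is not a
witness for any $u_I$, the cone $K_P=-K_{\ngt(\beta)}$ contains no
$\pm u_I$, by \eqref{e-K}. By Lemma~\ref{l-null}, $Q_P$ is null over every
field. In particular $c(P)=0$. Now apply Corollary~\ref{c-crit} and
Proposition~\ref{p-lc}.
\end{proof}

The strong R-property is also decided exactly by single equations.

\begin{cor}
For nondegenerate $A$, Theorem~\ref{t-main} remains true if the R-property
of \eqref{e-sys} is replaced by the strong R-property over $\Bbbk$, and
``$S$ is essential'' by ``$Q_S$ is not null''.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{t-main} uses the R-property of \eqref{e-sys} only
through Corollary~\ref{c-crit} and Lemma~\ref{l-bound}.
Proposition~\ref{p-lc} is the analogue of condition (3) of the corollary.
It shows that the strong R-property implies the R-property, so the lemma
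still applies. If $M$ is Cohen--Macaulay, then $\omega_M$ is
Cohen--Macaulay with canonical module $M$ \cite[Theorem~3.3.10]{BH}. Since
$\bar M$ is $x_1\cdots x_n$ times the module of the system with solution set
$L'=-\one-L$, the strong R-property holds for $L$ if and only if it holds
for $L'$. This gives the analogue of condition (2).
\end{proof}

\section{Examples and Applications}

\begin{exa}
Xin \cite[Section~5]{Xin} considers the system
\[
3\alpha_1-\alpha_2-2\alpha_3=b,\qquad-\alpha_1+\alpha_2-\alpha_3=c .
\]
He reports as a coincidence, found by computer for $|b|,|c|\le12$, that it
has the R-property exactly when both $2\alpha_2-5\alpha_3=b+3c$ and
$5\alpha_1-3\alpha_2=b-2c$ do. This is true for all $(b,c)$. Sufficiency is
Corollary~\ref{c-elim} with $j=2$.

For necessity, the relation $3C_1+5C_2+2C_3=0$ shows that $Q_S$ is a closed
sector without its apex if $|S|=1$, and an open sector if $|S|=2$. So these
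six sets are essential. In a witness for either equation, exactly one of
the two unknowns that occur is negative. The missing unknown has
coefficient $-1$ in the second equation of the system, so it can be
adjusted to give an integral solution of the system. Now
Corollary~\ref{c-crit} applies.
\end{exa}

\begin{exa}
The congruences in Theorem~\ref{t-intro} cannot be omitted. Let
\[
A=\begin{pmatrix}2&-2&0&1\\0&0&1&-1\end{pmatrix},\qquad
\bb=\begin{pmatrix}e\\1\end{pmatrix},\quad e\in\{-1,0\}.
\]
Here $A\ZZ^4=\ZZ^2$, and $(1,2,2,2)$ is a homogeneous solution. A witness
for $u=(s,t)$ forces $|u(\bb+\frac12A\one)|\ge\frac12\sum_i|uC_i|$. The left
side is at most $\frac12|s|+|t|$ and the right side is at least
$\frac32|s|+|t|$, so $s=0$. Hence the two vectors $\bb$ pass exactly the
same tests with $m=1$.

For $e=-1$, the solution $(0,0,0,-1)$ has an essential negative support,
since $Q_{\{4\}}$ is an open ray. So the R-property fails. For $e=0$, a
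solution with an essential negative support would be a witness for some
test, and hence for $\alpha_3-\alpha_4=1$. This forces $\alpha_4=-1$,
whereas the first equation makes $\alpha_4$ even. So the R-property holds.
\end{exa}

Our last two applications rest on the following family.

\begin{prop}\label{p-knap}
Let $g_1,\dots,g_k$ be positive integers, write $g(J)=\sum_{i\in J}g_i$, and
let $t$ be an integer with $0\le t<g([k])$. The system
\begin{equation}\label{e-knap}
p_i+q_i-2g_is=-1\quad(1\le i\le k),\qquad(2t+1)s-\sum_iq_i=k
\end{equation}
in the unknowns $p_i,q_i,s$ has a nondegenerate matrix. It has the
R-property if and only if
\begin{equation}\label{e-alt}
\sum_{J\subseteq[k],\ g(J)\le t}(-1)^{|J|}=0 .
\end{equation}
\end{prop}

\begin{proof}
Taking $s=1$ and $q_i=(2t+1)g_i/g([k])<2g_i$ gives a positive homogeneous
solution. Let $\beta$ be the solution $p_i=0$, $q_i=-1$, $s=0$, and let
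$S=\ngt(\beta)$. If the equations are combined with multipliers
$u_1,\dots,u_k,u_0$, the coefficients of $p_i$, $q_i$ and $s$ are
\[
u_i,\qquad u_i-u_0,\qquad(2t+1)u_0-2\sum_ig_iu_i .
\]
So $Q_S\cong(0,\infty)\times(\Pi\setminus\Pi')$, where
$\Pi=\{y\in[0,1]^k:\sum g_iy_i\le t+\frac12\}$ and $\Pi'$ is the union of
the faces $y_i=1$ of $\Pi$. The faces indexed by $J$ have a common point
exactly when $g(J)\le t$. By inclusion--exclusion, $-c(S)$ is the sum in
\eqref{e-alt}.

By Corollary~\ref{c-crit}, it remains to show that any integral solution
$\beta'$ with an essential negative support equals $\beta$. Such a $\beta'$
is a witness for some $u\ne0$, and \eqref{e-squeeze} holds with equality
throughout. Hence $u\in\pm K_S$, and $\beta'$ agrees with $\beta$ at every
unknown whose coefficient is nonzero. Scale $u$ so that $u_0=1$; then
$0\le u_i\le1$.

If the coefficient of $s$ is zero, then $\sum g_iu_i=t+\frac12$, so
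$0<u_i<1$ for some $i$. The two solutions then agree at $p_i$ and $q_i$, and
therefore at $s$. So they agree at $s$ in every case. For each $i$ they
agree at one of $p_i,q_i$, and hence at both.
\end{proof}

\begin{exa}
Take $(g_1,\dots,g_4)=(1,1,1,2)$ and $t=2$. The sum in \eqref{e-alt} is
$1-4+3=0$, so this system of five equations in nine unknowns has the
R-property. The face $y_4=1$ meets no other face $y_i=1$. So $\Pi'$ is
disconnected, $H^*_c(\Pi\setminus\Pi')=H^*(\Pi,\Pi')\ne0$, and $Q_S$ is not
null.

Row operations change $Q_S$ only by a linear isomorphism. By
Lemma~\ref{l-null}, after any row operations and for any ordering with all
$\Lambda^{C_i}x_i\succ1$, the solution $\beta$ is a witness for some $u_I$.
Thus the hypothesis of \cite[Theorem~4.2]{Xin} fails for all these choices,
while the tests of Theorem~\ref{t-main} are passed.
\end{exa}

Xin remarks that a simple condition equivalent to the R-property is
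unlikely to exist. The tests of Theorem~\ref{t-main} are single equations,
but they are selected by Euler characteristics, and Euler characteristics
of simplicial complexes are hard to compute \cite{RS}. We show that some
such counting is unavoidable when $r$ is unbounded.

A \emph{GapP function} is a difference of two $\#\mathrm P$ functions, and
$\CeP$ is the class of zero sets of GapP functions. GapP is closed under
products and under sums indexed by strings of polynomial length \cite{FFK}.
The standard $\CeP$-complete problem asks whether a Boolean circuit accepts
exactly half of its inputs.

\begin{thm}\label{t-hard}
Deciding whether \eqref{e-sys} has the R-property, with $A$ and $\bb$ given
in binary, is $\CeP$-complete. It remains so for nondegenerate $A$.
\end{thm}

\begin{proof}
Linear programming decides whether a sign vector defines a face of the
arrangement, and linear algebra gives its dimension. So $c(S)$ is a GapP
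function of $(A,S)$. If some integral solution has negative support $S$,
then one of polynomial size does \cite[Section~17.1]{Sch}. The sum of
$c(\ngt(\beta))^2$ over the solutions $\beta$ within this size bound is a
GapP function. By Corollary~\ref{c-crit}, it vanishes exactly when the
R-property holds.

For hardness, take a circuit of NAND gates, with a $0/1$ variable for each
input and each gate. For a gate $v$ with inputs $v',v''$, introduce a new
$0/1$ variable $s_v$ and the equation
\[
v'+v''+2v+s_v=3 .
\]
It forces $v=\mathrm{NAND}(v',v'')$ and determines $s_v$. For every variable
$v$ introduced so far, add a variable $\bar v$ and the equation
$v+\bar v=1$. Finally add a variable $o$ and the equation
$v_{\mathrm{out}}+o=1$, where $v_{\mathrm{out}}$ is the output. The $0/1$
solutions correspond to the input strings, and the number of ones in a
solution is a constant plus $o$.

Both sides of each equation lie between $0$ and $5$. Combining the
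equations with distinct powers of $6$ therefore gives one equation
$\sum g_iv_i=t$, with positive coefficients and the same $0/1$ solutions.
So $\sum_{g(J)=t}(-1)^{|J|}$ vanishes if and only if the circuit accepts
exactly half of its inputs. Append one more weight, equal to $1$. Pairing
the subsets that differ only in the new index shows that the sum
\eqref{e-alt} for the longer list equals this sum. The total weight now
exceeds $t$, so Proposition~\ref{p-knap} completes the reduction.
\end{proof}

\begin{rem}
By Toda's theorem \cite{To},
$\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}\subseteq\mathrm{NP}^{\CeP}$. So
no condition in the polynomial hierarchy is equivalent to the R-property,
unless that hierarchy collapses. In particular, with the same proviso, no
exact monster theorem can use a family of polynomial-size tests that is
recognizable in polynomial time, since passing such a family is a condition
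in coNP.
\end{rem}

\end{document}
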